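\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\one}{\mathbf{1}}

\title{Shorter minimal codes via spreads of planes and solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'eger and Nagy proved that there are minimal linear codes of dimension $k$ over $\F_q$ of length at most $(2k-2)(q+1)$. For even $k$ and large $q$, Lia and Van de Voorde lowered the coefficient to $2k-4$. Over large fields we obtain length $(2k-6)(q+\sqrt q+1)$ if $q$ is a square and $3\mid k\geq 15$, and length $(2k-7)(q+q^{2/3}+q^{1/3}+1)$ if $q$ is a cube, $k\geq 20$ and $k\equiv 8 \pmod{12}$. The corresponding strong blocking sets consist of subgeometries placed in the elements of a Desarguesian spread. The method also gives smaller higgledy-piggledy sets of subspaces, and hence bounds on saturating sets and covering codes. The leading term $2kq$ is not improved.
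\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $\F_q$ be the field of order $q$. A linear code of dimension $k$ is a $k$-dimensional subspace of a coordinate space over $\F_q$, and its length is the number of coordinates. The support of a codeword is the set of positions where it is nonzero.

\begin{defi}
A linear code is \emph{minimal} if, for any two linearly independent codewords, neither support contains the other. The smallest length of a minimal code of dimension $k$ over $\F_q$ is denoted by $m(k,q)$.
\end{defi}

\begin{defi}
A point set of $\PG(N,q)$ is a \emph{$t$-fold strong blocking set} if every $(t-1)$-dimensional subspace is spanned by its points in the set. For $t=N$ we speak of a \emph{strong}, or \emph{cutting}, \emph{blocking set}.
\end{defi}

By \cite{ABN,Tang}, $m(k,q)$ is the smallest size of a strong blocking set of $\PG(k-1,q)$. It is at least $(k-1)(q+1)$ by \cite{ABNR}. H\'eger and Nagy matched this up to a constant factor, using a union of random lines.

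\begin{theorem}[\cite{HN}]\label{thm:HN}
If $q>2$, then
\[
m(k,q)\leq\left\lceil\frac{2(k-1)}{1+\frac{1}{(q+1)^2\ln q}}\right\rceil(q+1).
\]
\end{theorem}

The bound $2k(q+1)/\log_q\frac{q^4}{q^3-q+1}$ of Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP} (see also \cite{Outer}) is stronger when $k$ is large compared to $q$. We consider the opposite range, in which Theorem \ref{thm:HN} reads $m(k,q)\leq(2k-2)(q+1)$. Here Fancsali and Sziklai \cite{FS1} constructed $2k-3$ lines whose union is a strong blocking set, and showed that fewer lines never suffice over an algebraically closed field. Over a finite field one can do better.

\begin{theorem}[Lia, Van de Voorde \cite{LV}]\label{thm:LV}
If $k\geq4$ is even and $q>2k/\ln2$, then $m(k,q)\leq(2k-4)(q+1)$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold whenever $q\geq Ck$.
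\begin{enumerate}
\item[i)] If $q$ is a square, $k\geq15$ and $3\mid k$, then
\[
m(k,q)\leq(2k-6)(q+\sqrt q+1).
\]
\item[ii)] If $q$ is a cube, $k\geq20$ and $4\mid k$, then
\[
m(k,q)\leq3\left\lceil\frac{2k-7}{3}\right\rceil(q+q^{2/3}+q^{1/3}+1).
\]
The coefficient equals $2k-7$ when $k\equiv8\pmod{12}$.
\end{enumerate}
\end{theorem}

The first bound is smaller than $(2k-4)(q+1)$ once $q\geq k^2$. For $k\equiv8\pmod{12}$, so is the second once $q\geq k^3$. For instance, over fields of cube order we get $m(20,q)\leq(33+o(1))q$, whereas Theorems \ref{thm:HN} and \ref{thm:LV} give $38(q+1)$ and $36(q+1)$.

The statement one would most like to have is $m(k,q)\leq(2-c)kq$ for some fixed $c>0$ and all large $k$ and $q$. We can neither prove nor disprove it. Our gain is a bounded multiple of $q$, and it requires $\F_q$ to have a suitable subfield.

Let us describe the proof and the origin of its ingredients. We choose planes or solids of a Desarguesian spread and place a small strong blocking set in each of them. This is a concatenation, of the kind studied by Bartoli and Borello \cite{BB} and by Alfarano, Borello and Neri \cite{Outer}. Spread elements, and the translation of the problem into one about linear sets, were used in \cite{BCMP,Denaux}. The scalar group of the spread lets us count bad subspaces in orbits. Lia and Van de Voorde \cite{LV} exploited this group for line spreads, and a similar orbit count underlies the auxiliary field method of Giannoni and Neri (see \cite{Giannoni}).

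We add two observations. First, for $d\in\{3,4\}$ and suitable $q$, a strong blocking set of $\PG(d-1,q)$ has only about as many points as $d-1$ lines. So the larger scalar group of a $(d-1)$-spread comes at almost no cost. Second, the last spread element can be found even in the critical case, where the expected number of bad orbits is about one and the first moment method fails. To do so we show that a certain small point set is not a blocking set. (Small blocking sets also enter the treatment of $\PG(3,q^3)$ in \cite{ASW}.) The bound in i) and the coefficient $2k-7$ in ii) both belong to the critical case.

Section \ref{sec:prelim} collects the notation and the known results we need. Section \ref{sec:geom} reduces Theorem \ref{thm:main} to a problem on sublines, which is solved in Section \ref{sec:prob}. Section \ref{sec:cov} deals with multifold strong blocking sets, saturating sets and covering codes.

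\section{Preliminaries}\label{sec:prelim}

Let $d,n\geq2$, and put $k=dn$, $Q=q^d$ and $V=\F_Q^n$. Thus $V$ underlies $\PG(n-1,Q)$ and has dimension $k$ over $\F_q$.

\begin{defi}
If $f,g\in V$ are independent over $\F_Q$, then the nonzero vectors of $\langle f,g\rangle_{\F_q}$ represent $q+1$ points of $\PG(n-1,Q)$. Such a point set is a \emph{subline}. The line containing it is its \emph{carrier}.
\end{defi}

Three distinct collinear points lie on exactly one subline \cite{Hirschfeld}. Hence every line carries $Q(Q^2-1)/(q(q^2-1))$ sublines, and the total number of sublines is
\begin{equation}\label{eq:L}
L=\frac{(Q^n-1)(Q^n-Q)}{(Q-1)q(q^2-1)}=\bigl(1+O(q^{-2})\bigr)q^{2k-d-3}.
\end{equation}
By symmetry and double counting, every point lies on at most $L(q+1)Q^{1-n}$ sublines.

A \emph{functional} is an $\F_Q$-linear map $\psi\colon V\to\F_Q$, possibly zero. It \emph{meets} a point set if it vanishes at some point of that set. A uniformly random functional vanishes at $e$ given independent points with probability $Q^{-e}$. In particular, it meets a given subline with probability at most
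\[
\pi:=\frac{q+1}{Q}.
\]

We use two small strong blocking sets. The first is the union of two disjoint Baer subplanes. The second is the union of three subgeometries found by Bartoli, Cossidente, Marino and Pavese.

\begin{result}[\cite{Hirschfeld}; \cite{BCMP}]\label{res:inner}
If $q$ is a square, then $m(3,q)\leq2(q+\sqrt q+1)$. If $q$ is a cube, then $m(4,q)\leq3(q+q^{2/3}+q^{1/3}+1)$.
\end{result}

\section{Geometrical arguments}\label{sec:geom}

\subsection{From sublines to minimal codes}

\begin{prop}\label{prop:concat}
If no subline is met by all of the functionals $\psi_1,\dots,\psi_r$, then $m(k,q)\leq r\cdot m(d,q)$.
\end{prop}

\begin{proof}
Let $\gamma$ be an $\F_q$-linear bijection from $\F_Q$ onto a minimal code of length $m(d,q)$, and put
\[
\Gamma(f)=\bigl(\gamma(\psi_1(f)),\dots,\gamma(\psi_r(f))\bigr)\qquad(f\in V).
\]
Let $f,g\in V$ be independent over $\F_q$. We claim that some $\psi_i$ is injective on $\langle f,g\rangle_{\F_q}$. If $f$ and $g$ are independent over $\F_Q$, this is the hypothesis. Otherwise, apply the hypothesis to any subline through the point represented by $f$. This gives an $i$ with $\psi_i(f)\neq0$, so $\psi_i$ is injective on $\F_Qf$, which contains $g$.

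For this $i$, the words $\gamma(\psi_i(f))$ and $\gamma(\psi_i(g))$ are independent, so neither support contains the other. The same then holds for $\Gamma(f)$ and $\Gamma(g)$. Hence $\Gamma$ is injective and its image is a minimal code.
\end{proof}

\subsection{Transversals and collinear triples}

Call three sublines a \emph{skew triple} if their carriers are pairwise skew. For such a triple, let $\tau$ be the number of lines meeting all three sublines. We call these lines the \emph{transversals} of the triple.

\begin{lemma}\label{lem:count}
Every skew triple has $\tau\leq q+1$. The number of ordered skew triples with $\tau\geq1$ is at most $L^3(q+1)^3Q^{2-n}$, and the number with $\tau\geq3$ is at most $L^2(q+1)^6(Q+1)$.
\end{lemma}

\begin{proof}
A point outside two skew lines lies on at most one line meeting both. This gives $\tau\leq q+1$.

To obtain a triple with $\tau\geq1$, choose the first two sublines, a point on each, a third point on the line joining these points, and a subline through the third point. This gives the first count.

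Two distinct transversals are skew. Indeed, if they met, then at least two of the carriers would avoid their common point, and both would lie in their plane. To obtain a triple with $\tau\geq3$, choose the first two sublines, and then three pairwise skew lines meeting both, in at most $(q+1)^6$ ways. The third carrier meets these three lines, which leaves at most $Q+1$ choices for it. The three points of intersection determine the third subline.
\end{proof}

The next lemma shows that a set of not much more than $Q$ points can block all hyperplanes only if it has many collinear triples.

\begin{lemma}\label{lem:bonf}
Let $B$ be a set of at most $3Q/2$ points of $\PG(n-1,Q)$ with $c$ collinear triples. A uniformly random functional meets $B$ with probability at most
\[
\frac{15}{16}+\frac1Q+\frac{c}{Q^2}.
\]
\end{lemma}

\begin{proof}
Put $\mu=|B|/Q$. By the third Bonferroni inequality, the probability is at most
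\[
\frac{|B|}{Q}-\binom{|B|}{2}\frac1{Q^2}+\binom{|B|}{3}\frac1{Q^3}+\frac c{Q^2}
\leq\mu-\frac{\mu^2}{2}+\frac{\mu^3}{6}+\frac{\mu}{2Q}+\frac c{Q^2}.
\]
The cubic $\mu-\mu^2/2+\mu^3/6$ is increasing, and its value at $3/2$ is $15/16$.
\end{proof}

\section{Probabilistic approach}\label{sec:prob}

\begin{theorem}\label{thm:sublines}
There is an absolute constant $C$ with the following property. Let $d\in\{3,4\}$, $n\geq5$, $k=dn$, $q\geq Ck$ and
\[
r=\left\lceil\frac{2k-d-3}{d-1}\right\rceil.
\]
Then there are $r$ functionals such that no subline of $\PG(n-1,q^d)$ is met by all of them.
\end{theorem}

Theorem \ref{thm:main} follows from this by Proposition \ref{prop:concat} and Result \ref{res:inner}, since $r=k-3$ for $d=3$ and $r=\lceil(2k-7)/3\rceil$ for $d=4$.

\begin{proof}
All implied constants in this proof are absolute, and $C$ is taken large enough. By \eqref{eq:L}, the expected number of sublines met by each of $r$ independent uniformly random functionals is at most
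\[
L\pi^r=\bigl(1+O(k/q)\bigr)q^{2k-d-3-(d-1)r}.
\]
If $(d-1)r>2k-d-3$, this is less than $1$ and we are done. From now on, assume that $(d-1)r=2k-d-3$.

Put $s=r-1$. Thus $s=3n-4$ if $d=3$, and $s=(8n-10)/3$ if $d=4$. Choose $\psi_1,\dots,\psi_s$ independently and uniformly at random, and say that a subline \emph{survives} if all of them meet it. We will find an outcome for which the union of the surviving sublines is missed by a further functional. The number $X$ of surviving sublines satisfies
\begin{equation}\label{eq:X}
\E X\leq L\pi^s=\bigl(1+O(k/q)\bigr)q^{d-1}.
\end{equation}

We first exclude degenerate choices. Put $a=\lfloor n/10\rfloor$ and $b=n-2-a$. As $n\geq5$, we have
\begin{equation}\label{eq:par}
b\geq3,\qquad \max\{10,n+a\}\leq s\leq3n\leq\min\{6b,\,30(a+1)\}.
\end{equation}
Let $G$ be the event that at every point at most $n-1+a$ of the $\psi_i$ vanish. There are fewer than $2Q^{n-1}$ points, so
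\begin{equation}\label{eq:G}
1-\PP(G)\leq2Q^{n-1}\cdot2^sQ^{-n-a}\leq2\,(2^{30}/Q)^{a+1}=O(1/Q).
\end{equation}
If $G$ holds, then at most $n-2+a$ of the $\psi_i$ vanish on a whole line. Indeed, if $n-1+a$ of them did, then any further one would vanish at some point of that line.

Let $Y$ be the number of ordered pairs of distinct surviving sublines whose carriers are not skew.

\begin{lemma}\label{lem:pairs}
$\E(Y\one_G)=O(q^{d-2})$.
\end{lemma}

\begin{proof}
We distinguish three types of pairs, and use \eqref{eq:X} and \eqref{eq:par} for each.

\emph{The carriers coincide.} There are $O(Lq^{3d-3})$ such pairs. The two sublines share at most two points. A functional meeting both vanishes at a common point or on the whole carrier, which has probability at most $2/Q+1/Q^2\leq3\pi/q$. As $s\geq10$ and $d\leq 4$, these pairs contribute
\[
O\bigl(L\pi^sq^{3d-3}(3/q)^s\bigr)=O(q^{4d-14})=O(q^{d-2}).
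\]

\emph{The carriers are distinct and the sublines are disjoint.} A line meets $O(Q^{n-1})$ of the at least $Q^{2n-4}$ lines, so there are $O(L^2Q^{3-n})$ such pairs. A functional meets both sublines with probability at most $\pi^2$. The contribution is
\[
O\bigl((L\pi^s)^2Q^{3-n}\bigr)=O(q^{-2}).
\]

\emph{The carriers are distinct and the sublines share a point $P$.} There are $O(L^2q^2Q^{1-n})$ such pairs. A functional vanishes at $P$ with probability $1/Q\leq q^{d-2}\pi^2$. It meets both sublines without vanishing at $P$ with probability at most $\pi^2$. Therefore the probability that both sublines survive and $G$ holds is at most
\[
\sum_{j\leq n-1+a}\binom sj(q^{d-2}\pi^2)^j\pi^{2(s-j)}\leq2^s\pi^{2s}q^{(d-2)(n-1+a)}.
\]
Since $(d-2)a\leq2a$ and $2^s\leq64^b$, the contribution is
\[
O\bigl(2^sq^{2d-2(n-1)+(d-2)a}\bigr)=O\bigl(q^{2d-2}(64/q^2)^b\bigr)=O(q^{2d-8})=O(1).\qedhere
\]
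\end{proof}

Let $T$ be the sum of $\tau$ over all ordered skew triples of surviving sublines.

\begin{lemma}\label{lem:triples}
$\E(T\one_G)=O(q^{2d-1})$.
\end{lemma}

\begin{proof}
Consider a functional meeting all three members of a skew triple. Either it vanishes on a transversal, which has probability at most $\tau Q^{-2}$, or it vanishes at three non-collinear points, one from each subline, which has probability at most $\pi^3$.

Suppose first that $\tau\in\{1,2\}$. Then $\tau Q^{-2}\leq2q^{d-3}\pi^3$. If $G$ holds, at most $2(n-2+a)$ of the $\psi_i$ vanish on a transversal. Hence the probability that all three sublines survive and $G$ holds is at most
\[
\pi^{3s}\sum_{j\leq2(n-2+a)}\binom sj(2q^{d-3})^j\leq3^s\pi^{3s}q^{2(d-3)(n-2+a)}.
\]
By Lemma \ref{lem:count} and \eqref{eq:X}, these triples contribute
\[
O\bigl(3^sq^{3d-(6-d)(n-2)+2(d-3)a}\bigr)=O\bigl(q^{3d}(729/q^{6-d})^b\bigr)=O(q^{6d-18}),
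\]
where we used $2(d-3)\leq6-d$, $3^s\leq729^b$ and $b\geq3$.

Suppose next that $3\leq\tau\leq q+1$. A functional meets all three sublines with probability at most $(q+1)Q^{-2}+\pi^3\leq2\pi^2/q$. By Lemma \ref{lem:count} and $s\geq10$, these triples contribute
\[
O\bigl(q\cdot L^2q^6Q\cdot\pi^{2s}(2/q)^s\bigr)=O\bigl(q^{3d+5}(2/q)^s\bigr)=O(q^{3d-5}).
\]
As $d\leq4$, both $6d-18$ and $3d-5$ are at most $2d-1$.
\end{proof}

By \eqref{eq:X} and Markov's inequality, $\PP\bigl((q+1)X>3Q/2\bigr)\leq2/3+O(k/q)$. Combining this with \eqref{eq:G} and Lemmas \ref{lem:pairs} and \ref{lem:triples}, we see that
\begin{equation}\label{eq:good}
(q+1)X\leq\frac{3Q}{2},\qquad(q+1)Y\leq\frac{Q}{\sqrt q},\qquad T\leq\frac{Q^2}{\sqrt q}
\end{equation}
hold simultaneously with probability at least $1/3-O(k/q)-O(q^{-1/2})>0$. Fix $\psi_1,\dots,\psi_s$ satisfying \eqref{eq:good}.

Call a surviving subline \emph{isolated} if its carrier is skew to the carrier of every other surviving subline. Let $B_0$ be the union of the isolated sublines, and let $B_1$ be the union of the other surviving ones. Then $|B_0|\leq3Q/2$ and $|B_1|\leq(q+1)Y\leq Q/\sqrt q$.

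Take three collinear points of $B_0$. If two of them belong to the same isolated subline, then the third lies on its carrier, and so belongs to the same subline. Otherwise the three points are cut out by a transversal of a skew triple of surviving sublines. Since $d\geq3$, the number of collinear triples of $B_0$ is therefore at most
\[
X\binom{q+1}{3}+T=O(Qq^2)+\frac{Q^2}{\sqrt q}=O\!\left(\frac{Q^2}{\sqrt q}\right).
\]
Apply Lemma \ref{lem:bonf} to $B_0$ and the union bound to $B_1$. A random functional meets $B_0\cup B_1$ with probability at most $15/16+O(q^{-1/2})<1$. So some functional $\psi_r$ meets no surviving subline, and $\psi_1,\dots,\psi_r$ are as required.
\end{proof}

\section{Covering codes and saturating sets}\label{sec:cov}

Let $s_q(N,\varrho)$ be the smallest size of a set $S\subseteq\PG(N,q)$ such that every point of the space lies in the span of at most $\varrho+1$ points of $S$. This is the smallest size of a $\varrho$-saturating set. It is also the smallest length of a $q$-ary linear code of codimension $N+1$ and covering radius $\varrho+1$.

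\begin{theorem}[Davydov, Giulietti, Marcugini, Pambianco \cite{DGMP}]\label{thm:DGMP}
If $B$ is a $(\varrho+1)$-fold strong blocking set of $\PG(N,q)$, then $s_{q^{\varrho+1}}(N,\varrho)\leq|B|$.
\end{theorem}

Taking $k=N+1$ in Theorem \ref{thm:main}, we obtain the following.

\begin{cor}
Let $q\geq C(N+1)$. If $q$ is a square, $N\geq14$ and $N\equiv2\pmod3$, then
\[
s_{q^N}(N,N-1)\leq(2N-4)(q+\sqrt q+1).
\]
If $q$ is a cube, $N\geq19$ and $N\equiv7\pmod{12}$, then
\[
s_{q^N}(N,N-1)\leq(2N-5)(q+q^{2/3}+q^{1/3}+1).
\]
\end{cor}

For general $\varrho$ and large $q$, Fancsali and Sziklai \cite{FS2} constructed $(\varrho+1)$-fold strong blocking sets from $(N-\varrho+1)\varrho+1$ subspaces of dimension $N-\varrho$. If $\PG(N,q)$ has a spread of such subspaces, the orbit count alone saves $N-\varrho$ of them. For $\varrho=N-1$ this recovers the number of lines in Theorem \ref{thm:LV}.

\begin{theorem}
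Let $1\leq\varrho\leq N-1$, and suppose that $d=N-\varrho+1$ divides $N+1$. If $q$ is large enough in terms of $N$, then $\PG(N,q)$ has a $(\varrho+1)$-fold strong blocking set which is the union of at most $d(\varrho-1)+2$ subspaces of dimension $d-1$. Consequently,
\[
s_{q^{\varrho+1}}(N,\varrho)\leq\bigl((N-\varrho+1)(\varrho-1)+2\bigr)\frac{q^{N-\varrho+1}-1}{q-1}.
\]
\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec:prelim} with $k=N+1=d+\varrho$. Note that $\varrho\geq d\geq2$. Implied constants may now depend on $N$.

The group $\F_Q^*/\F_q^*$ has order greater than $q^{d-1}$. It acts on the $d$-dimensional $\F_q$-subspaces $W$ of $V$, of which there are $O(q^{d\varrho})$. A subspace with a nontrivial stabiliser is a vector space over $\F_{q^e}$ for some divisor $e\geq2$ of $d$, so there are $O(q^{d\varrho/2})$ such subspaces. Hence the number of orbits is $O(q^{d\varrho-d+1})$.

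Whether a functional is injective on $W$ depends only on the orbit of $W$. A random functional fails to be injective on $W$ with probability at most $\frac{Q-1}{q-1}\cdot\frac1Q<\frac1{q-1}$. Take $d\varrho-d+2$ independent random functionals. The expected number of orbits on which all of them fail is $O(1/q)$. So we may choose them in such a way that every $W$ is mapped bijectively onto $\F_Q$ by one of them. Discard any that are zero.

Regard $\PG(N,q)$ as the projective space of the $\F_q$-dual of $V$. Each chosen functional $\psi$ defines a $(d-1)$-dimensional projective subspace
\[
E_\psi=\{\lambda\circ\psi:\lambda\in\mathrm{Hom}_{\F_q}(\F_Q,\F_q)\}.
\]
It is disjoint from the annihilator of $W$ precisely when $\psi(W)=\F_Q$. Thus no subspace of codimension $d$ meets every $E_\psi$.

Let $\Lambda$ be a subspace of dimension $\varrho$, that is, of codimension $d-1$. It meets every $E_\psi$. If these intersections did not span $\Lambda$, they would lie in a subspace of codimension $d$, which is impossible. So the union of the $E_\psi$ is a $(\varrho+1)$-fold strong blocking set. The last assertion follows from Theorem \ref{thm:DGMP}.
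\end{proof}

\end{document}
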